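\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\De}{\Delta}
\newcommand{\ep}{\varepsilon}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\HHH}{\mathrm{H}}
\newcommand{\RRR}{\mathrm{R}}
\newcommand{\gr}{\mathfrak{g}}
\newcommand{\TT}{\mathcal{T}}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Substatic manifolds and topological censorship]{Classification of asymptotically flat substatic manifolds and a converse to Topological Censorship}
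\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Substatic manifolds are the spatial slices of static spacetimes obeying the Null Energy Condition. We classify the asymptotically flat ones up to diffeomorphism in every dimension: they are exactly the manifolds without $1$-handles. The horizon may carry any Riemannian metric, and the mass may be any number above the Penrose bound. We then show that the absence of $1$-handles is necessary also without staticity. This strengthens the Topological Censorship Theorem to a form that cannot be improved. Up to dimension seven we also characterize the asymptotically flat metrics that are substatic on every compact set.
\end{abstract}

\maketitle

\section{Introduction}

Let $(M,g)$ be a complete connected Riemannian manifold of dimension $n\geq3$, whose boundary is compact and may be empty. Let $f$ be a smooth function, positive in the interior and zero on $\pa M$. The triple $(M,g,f)$ is \emph{substatic} when
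\begin{equation}\label{eq:substatic}
Q(f):=f\,\Ric-\na^2f+(\De f)\,g\ \geq\ 0 .
\end{equation}
It has \emph{horizon boundary} when $\pa M$ is minimal and $\na f\neq0$ along it. Inequality~\eqref{eq:substatic} is the Null Energy Condition (NEC) for the static spacetime $(\R\times M,\,-f^2dt^2+g)$, see~\cite{WWZ}. The basic example is the Schwarzschild triple of mass $m>0$,
\begin{equation}\label{eq:schw}
g=\frac{dr^2}{f^2}+r^2g_{\Sph^{n-1}},\qquad f=\sqrt{1-\frac{2m}{r^{n-2}}},\qquad r^{n-2}\geq 2m .
\end{equation}

Borghini and Fogagnolo~\cite{BF} built a comparison theory for substatic triples, modelled on nonnegative Ricci curvature. It yields a splitting theorem and a sharp isoperimetric inequality, and it shows that the horizon is outermost. This raises the question of which manifolds the theory covers. An asymptotically flat manifold without boundary and with $\Ric\geq0$ is Euclidean. For substatic triples, the known topological restriction is simple connectivity, which comes from the Topological Censorship Theorem~\cite{FSW,CW,Gal}.

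Our main result answers the question. We say that $M$ has a \emph{Euclidean end} if $M=W\cup\{x\in\R^n:|x|\geq1\}$, where $W$ is compact, $\pa W=\pa M\sqcup S$ and $S=\{|x|=1\}$. A metric is \emph{asymptotically flat} if $|g-\delta|+|x||\pa g|+|x|^2|\pa^2g|\to0$ in this chart; for a triple we also ask $f\to1$. We say that $M$ has \emph{no $1$-handles} if $W$ is obtained from a collar of $S$ by attaching handles of index at least $2$.

\begin{thmx}[Classification]\label{thm:A}
Let $M$ be a manifold of dimension $n\geq3$ with a Euclidean end. Then $M$ carries an asymptotically flat substatic triple with horizon boundary if and only if it has no $1$-handles. For $n\neq4$, this holds if and only if $M$ is simply connected.

Moreover, suppose that $M$ has no $1$-handles. Let $\gamma$ be any metric on $\pa M$, and let $0<r_0<r_1$ satisfy
\begin{equation}\label{eq:penrose}
|\pa M|_\gamma<|\Sph^{n-1}|\,r_0^{n-1}.
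\end{equation}
Then the triple can be chosen so that
\begin{itemize}
\item the horizon is regular and its induced metric is $\gamma$;
\item $\De f\geq0$, so that the Strong Energy Condition holds as well;
\item the complement of a compact set is the region $\{r>r_1\}$ of~\eqref{eq:schw}, with $2m=r_0^{n-2}$.
\end{itemize}
\end{thmx}

Here \emph{regular} means that, in Fermi coordinates, $g$ has a smooth even extension and $f$ a smooth odd extension across $\pa M$, and that $|\na f|$ is constant on $\pa M$. The spacetime then has a smooth bifurcate Killing horizon. Condition~\eqref{eq:penrose} is the strict Penrose inequality; its sharpness is discussed in Remark~\ref{rem:penrose}.

\begin{corollary}\label{cor:horizons}
Let $n\geq4$. A closed Riemannian $(n-1)$-manifold, possibly disconnected, is the horizon of an asymptotically flat substatic triple if and only if it bounds a compact orientable manifold.
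\end{corollary}

Flat tori and all closed orientable hyperbolic $3$-manifolds are thus horizons of static asymptotically flat black holes. Under the Dominant Energy Condition, horizons have positive Yamabe type by the theorems of Hawking~\cite{Haw} and Galloway--Schoen~\cite{GS}. For $n=3$ the NEC already forces spherical horizons~\cite{CW}. In higher dimensions, the restrictions coming from censorship and cobordism were studied in~\cite{HOY}. Corollary~\ref{cor:horizons} shows that cobordism is the only restriction imposed by the NEC. With a negative cosmological constant, all these topologies occur even under the Dominant Energy Condition, see Corollary~\ref{cor:ads}.

\subsection{Substatic metrics}

One may also prescribe the metric and ask for a potential. The next result contains a converse to the outermost property proved in~\cite[Proposition~5.1]{BF}.

\begin{thmx}[Metric characterization]\label{thm:B}
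Let $(M,g)$ be asymptotically flat, with $3\leq n\leq7$. The following are equivalent.
\begin{itemize}
\item[$(i)$] Each component of $\pa M$ is totally geodesic and strictly stable, and $M\setminus\pa M$ contains no closed embedded minimal hypersurface.
\item[$(ii)$] For every compact set $K\subset M$ there is an asymptotically flat substatic triple $(M,\hat g,f)$ with horizon boundary such that $\hat g=g$ on $K$.
\end{itemize}
The triple in $(ii)$ can be taken to be Schwarzschild outside a compact set, with $\De f\geq0$, and with $\RRR_{\hat g}\geq0$ if $\RRR_g\geq0$.
\end{thmx}

When $\RRR_{\hat g}\geq0$, the spacetime also satisfies the Weak Energy Condition. So every time-symmetric initial data set with nonnegative energy density and with a horizon as in $(i)$ agrees, on any given compact set, with the slice of a static spacetime obeying the Null, Weak and Strong Energy Conditions.

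\subsection{Smooth Topological Censorship}

For $n=4$, the obstruction in Theorem~\ref{thm:A} is stronger than simple connectivity. Casson observed that a compact contractible $4$-manifold needs $1$-handles if the fundamental group of its boundary has a nontrivial finite quotient, see~\cite[Problem~4.18]{Kirby}. Mazur's manifold is an example. Removing an interior point from it gives a simply connected manifold that carries no asymptotically flat substatic triple with horizon boundary.

This stronger form of censorship holds without any symmetry. As in Chru\'sciel--Galloway--Solis~\cite{CGS}, we describe the distant observers by a timelike hypersurface. Let $(L,\gr)$ be a globally hyperbolic spacetime of dimension $n+1\geq4$, and let $t$ be a smooth function with past-directed timelike gradient. Let $L_0\subset L$ be a closed region bounded by a timelike hypersurface $\TT$, such that $t:\TT\to\R$ is proper and onto. Set $S_c=\TT\cap\{t=c\}$. We call $(L,L_0)$ a \emph{domain of outer communications} if
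\begin{itemize}
\item $L=I^+(\TT)\cap I^-(\TT)$;
\item the null geodesics that leave $S_c$ orthogonally and enter $L_0$, towards the future or towards the past, have negative expansion at $S_c$.
\end{itemize}
The second condition holds for large coordinate spheres in an end that is asymptotically flat uniformly in time~\cite[Section~4]{CGS}.

\begin{thmx}[Smooth Topological Censorship and its converse]\label{thm:C}
Let $(L,L_0)$ be a domain of outer communications satisfying the NEC, and let $N$ be the intersection of $L_0$ with a smooth spacelike Cauchy surface. Then $N$ is obtained from a collar of $\pa N$ by attaching a finite or locally finite sequence of handles of index at least $2$.

Conversely, every $n$-manifold $N$ of this kind with $\pa N=\Sph^{n-1}$ arises in this way from a static spacetime that satisfies the Null and Strong Energy Conditions and is Schwarzschild outside $L_0$.
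\end{thmx}

The first part implies the classical conclusion that $\pi_1(\pa N)\to\pi_1(N)$ is onto~\cite{Gal,CGS}; see~\cite{CG} for a recent account. It adds information already for $n=3$, where it shows that $N$ is exhausted by compact domains bounded by spheres if $\pa N=\Sph^2$. This excludes, for instance, the Whitehead manifold minus a ball.

All three theorems rest on a correspondence between substatic potentials and functions with mean-convex level sets. If $u$ is such a function, then $e^{\Lambda u}$ solves~\eqref{eq:substatic} on a compact set for large $\Lambda$. In the other direction, the NEC makes the light fronts sent in from far away mean-convex in a barrier sense. The link between mean-convexity and handles is due to Lawson--Michelsohn~\cite{LM}, Sha~\cite{Sha} and Wu~\cite{Wu}. Its link with the absence of minimal hypersurfaces was studied by Harvey--Lawson~\cite{HL} and Gromov~\cite{Gro}. The remaining work is to smooth the light fronts, also in Lorentzian signature, and to join $e^{\Lambda u}$ to a horizon and to an asymptotically flat end.

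\subsection{Further directions}

The matter in our examples is defined by the Einstein equations, and we do not derive it from a given Lagrangian. It would be interesting to know which topologies survive in specific matter models. A second question concerns~\eqref{eq:penrose}. Remark~\ref{rem:penrose} uses $\De f\geq0$, and we do not know whether the sharp Penrose inequality follows from~\eqref{eq:substatic} alone. Finally, the bound $n\leq7$ in Theorem~\ref{thm:B} enters only through the regularity of a limit of mean curvature flow.

\subsection{Structure of the paper}

In Section~\ref{sec:comparison} we obtain mean-convex Morse functions from the substatic condition. In Section~\ref{sec:potentials} we construct and glue potentials. Theorems~\ref{thm:A}, \ref{thm:B} and~\ref{thm:C} are proved in Sections~\ref{sec:A}, \ref{sec:B} and~\ref{sec:C}. The Appendix recalls the energy conditions and treats the case of a negative cosmological constant.

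\section{Riccati comparison and mean-convex Morse functions}\label{sec:comparison}

\subsection{Mean-convex functions and their smoothing}

In this subsection the ambient manifold is either Riemannian of dimension $n$ or Lorentzian of dimension $n+1$. The letter $P$ always denotes a spacelike tangent $(n-1)$-plane. We write $\tr_P$ for the trace over $P$ and $|du|_P$ for the norm of the restriction of $du$ to $P$. Balls and distances refer to an auxiliary Riemannian metric.

\begin{definition}
A smooth function $u$ is \emph{mean-convex} at a point if $\tr_P\na^2u>0$ for every $P\subset\ker du$ at that point. In the Lorentzian case we also require $\na u$ to be timelike.
\end{definition}

This is an open condition on the $2$-jet of $u$. In the Riemannian case, at a regular point it says that the level set has mean curvature $\HHH>0$ with respect to $\na u/|\na u|$. At a critical point it implies that $\na^2u$ has at least two positive eigenvalues.

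If $u$ is mean-convex on a compact set, then there are $k,c>0$ such that, on this set,
\begin{equation}\label{eq:allplanes}
\tr_P\na^2u+k\,|du|_P^2\geq c\qquad\text{for every }P .
\end{equation}
In the Riemannian case this follows from compactness of the Grassmannian. In the Lorentzian case, $\gr+C\,du^2$ is Riemannian for large $C$. Hence the planes with $|du|_P\leq1$ form a compact set, and $|\tr_P\na^2u|\leq C'(1+|du|_P^2)$ for all $P$. These two facts give~\eqref{eq:allplanes}.

\begin{definition}\label{def:supports}
A continuous function $u$ on an open set $O$ has \emph{mean-convex supports} if, for every compact $K\subset O$, there are $r>0$ and smooth functions $u_x$ on $\overline B_r(x)$, for $x\in K$, such that:
\begin{itemize}
\item $u_x\leq u$ and $u_x(x)=u(x)$;
\item the $u_x$ are uniformly bounded in $C^3$;
\item their $2$-jets at $x$ lie in a compact set of mean-convex jets.
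\end{itemize}
In the Lorentzian case, all the gradients must have the same time orientation.
\end{definition}

The next lemma follows the patching scheme of Richberg and Greene--Wu~\cite{GW}.

\begin{lemma}[Smoothing]\label{lem:smoothing}
Let $u$ have mean-convex supports on $O$, and let $\ep>0$ be a continuous function on $O$. Then there is a smooth mean-convex $w$ on $O$ with $|w-u|<\ep$. Moreover, $dw(y)$ lies within $\ep(y)$ of the convex hull of the covectors $du_x(x)$ with $\dist(x,y)<\ep(y)$, transported to $y$.
\end{lemma}

\begin{proof}
Cover $O$ by a locally finite family of compact sets $K_j$. For $x\in K_j$, subtract $a_j\dist(x,\cdot)^2$ from $u_x$, with $a_j>0$ small. Then shrink the radius $r_j$ so that the new functions are mean-convex on the whole of $\overline B_{r_j}(x)$, and so that the $r_j$-neighbourhoods of the $K_j$ are locally finite. Choose a continuous function $0<\mu<\ep$ with $3\mu<a_jr_j^2$ on the closed $r_j$-neighbourhood of $K_j$. By compactness of each $K_j$, we can select a locally finite family of these functions $u_i:\overline B_i\to\R$ with
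\[
u_i\leq u,\qquad u_i<u-3\mu\ \text{ on }\pa B_i,\qquad \max_iu_i>u-\mu .
\]
Fix $0<\delta_i\leq\min_{\overline B_i}\mu$ such that $u_i$ satisfies~\eqref{eq:allplanes} with $k=1/\delta_i$. Let $\theta$ be a smooth function with
\begin{equation}\label{eq:theta}
\theta=0\text{ on }(-\infty,-1],\qquad\theta(0)=1,\qquad\theta''\geq\theta'>0\text{ on }(-1,\infty).
\end{equation}
For example, take $\theta'(s)$ proportional to $e^{s-1/(s+1)}$. Define $w(y)$ as the unique solution of
\[
\sum_{i\,:\,y\in B_i}\theta\Big(\frac{u_i(y)-w(y)}{\delta_i}\Big)=1 .
\]
Each term is at most $1$ and some term is positive, so $u-\mu<w<u+\mu$. It follows that the $i$-th term vanishes near $\pa B_i$, and $w$ is smooth by the Implicit Function Theorem. Differentiating once gives $dw=\sum p_i\,du_i$, where $\sum p_i=1$ and $p_i\geq0$ is proportional to $\delta_i^{-1}\theta'((u_i-w)/\delta_i)$. This proves the claim on $dw$ if the $r_j$ are small, and it shows that $\na w$ is timelike in the Lorentzian case. Differentiating again and using $\theta''\geq\theta'$, for $P\subset\ker dw$ we get
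\[
\tr_P\na^2w\ \geq\ \sum_ip_i\big(\tr_P\na^2u_i+\delta_i^{-1}|du_i|_P^2\big)\ >\ 0 .\qedhere
\]
\end{proof}

\subsection{Geometry near the horizon}

Let $\ell$ be the distance from $\pa M$, let $\nu=\na\ell$, and write $g=d\ell^2+g_\ell$. Denote by $A$, $\HHH$ and $\De_\ell$ the second fundamental form, the mean curvature and the Laplacian of the level sets of $\ell$. For a function $F$ and a vector $e$ tangent to a level set,
\begin{equation}\label{eq:Qfermi}
\begin{aligned}
Q(F)(\nu,\nu)&=F\,\Ric(\nu,\nu)+\De_\ell F+\HHH\,\pa_\ell F,\\
Q(F)(\nu,e)&=F\,\Ric(\nu,e)-e(\pa_\ell F)+A(\na F,e).
\end{aligned}
\end{equation}
Recall also that $\pa_\ell\HHH=-\Ric(\nu,\nu)-|A|^2$.

Suppose that $\pa M$ is totally geodesic. On each component, let $\varphi>0$ be a first eigenfunction of the Jacobi operator $-\De_0-\Ric(\nu,\nu)$, with eigenvalue $\lambda$. The component is \emph{strictly stable} if $\lambda>0$. Throughout the paper we set $s=\ell/\varphi$. The level sets of $s$ have mean curvature
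\begin{equation}\label{eq:Hs}
\HHH=\lambda\varphi\,s+O(s^2).
\end{equation}

\subsection{Consequences of the substatic condition}

\begin{proposition}\label{pro:necessity}
Let $(M,g,f)$ be a substatic triple with horizon boundary. Let $W$ be a compact connected domain with $\pa W=\pa M\sqcup S$, where $S\neq\emptyset$ has positive mean curvature with respect to the outer normal. Then:
\begin{itemize}
\item[$(a)$] $W$ is obtained from a collar of $S$ by attaching handles of index at least $2$;
\item[$(b)$] the interior of $W$ contains no closed minimal hypersurface;
\item[$(c)$] each component of $\pa M$ is totally geodesic and strictly stable.
\end{itemize}
\end{proposition}

\begin{proof}
Let $\rho$ be the distance from $S$ in $W\setminus\pa M$ for the optical metric $\tilde g=g/f^2$. Since $f\leq C\ell$, the function $\rho$ is proper. Along the level sets of any smooth $\tilde g$-distance function, the $g$-mean curvature $\HHH$ in the direction of motion satisfies the Riccati inequality of~\cite[Lemma~2.1]{BF},
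\begin{equation}\label{eq:riccati}
\frac{\pa}{\pa\rho}\Big(\frac{\HHH}{f}\Big)\leq-\frac{\HHH^2}{n-1}.
\end{equation}

We first build supports for $-\rho$, using a variant of Calabi's trick. Let $x$ be an interior point, and let $\sigma$ be a minimizing $\tilde g$-geodesic from $z\in S$ to $x$. Near $z$, push $S$ outwards by $a\,\dist(z,\cdot)^2$, and call the result $S_z$. We fix $a>0$, independent of $z$, so small that $S_z$ still has positive outward mean curvature at $z$.

The index form of $S$ along $\sigma$ is nonnegative. That of $S_z$ exceeds it by a positive multiple of $|J(z)|^2$. So an $S_z$-Jacobi field $J$ that vanishes at some point of $\sigma$, including $x$, has $J(z)=0$ and is trivial. Thus $S_z$ has no focal points on $\sigma$. Inverting its normal exponential map gives a smooth $\tilde g$-distance function $\rho_x\geq\rho$ near $x$, with $\rho_x(x)=\rho(x)$. Set $u_x=-\rho_x$. Since $|\na u_x|=1/f$, inequality~\eqref{eq:riccati} gives
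\begin{equation}\label{eq:c0}
\tr_P\na^2u_x\geq c_0>0\qquad\text{at }x,\text{ for }P=\ker du_x,
\end{equation}
with $c_0$ independent of $x$. As $x$ ranges over a compact set, the pairs $(x,\sigma)$ form a compact family, and the construction depends smoothly on $z$. Hence $-\rho$ has mean-convex supports in the interior of $W$.

\smallskip
$(a)$ A direct computation gives
\[
\widetilde\na^2(1/f)=f^{-3}\big(|\na f|^2g-f\,\na^2f\big),
\]
which is positive definite in a thin collar of $\pa M$ bounded by a level set of $f$. So $f$ has negative derivative along a geodesic $\sigma$ once it has entered this collar. There $du_x(\na f)>0$ at $x$, locally uniformly in $x$. In a collar of $S$ the function $\rho$ is smooth, and $du_x=-d\rho$ at $x$.

Apply Lemma~\ref{lem:smoothing} to $-\rho$, with $\ep\leq\min\{1,\rho/2\}$ small enough. We obtain a mean-convex function $w<0$ that tends to $0$ at $S$ and to $-\infty$ at $\pa M$. Its derivative is nonzero along the lines of two smaller collars. Hence $\{-1/\delta\leq w\leq-\delta\}$ is diffeomorphic to $W$ for small $\delta$. After a $C^2$-small perturbation, $w$ is a Morse function on this set and is still mean-convex. All critical points of $-w$ then have index at least $2$.

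\smallskip
$(b)$ Let $\Gamma$ be such a hypersurface, and let $x$ minimize $\rho$ on $\Gamma$. Then $u_x|_\Gamma$ has a local maximum at $x$. But $\De_\Gamma u_x=\tr_{T_x\Gamma}\na^2u_x\geq c_0$ there, a contradiction.

\smallskip
$(c)$ Let $\kappa=|\na f|>0$ on $\pa M$. By~\eqref{eq:Qfermi} and minimality,
\[
0\leq Q(f)(\nu,\nu)=\ell\,\big(\De_0\kappa-\kappa|A|^2\big)+O(\ell^2).
\]
Integrating the coefficient of $\ell$ over $\pa M$ gives the known fact $A=0$. Now let $\Gamma=\{s=\ep\}$ over one component, and let $x$ minimize $\rho$ on $\Gamma$. The geodesic $\sigma$ reaches $x$ orthogonally from outside, so $f\na u_x$ is the outer unit normal of $\Gamma$ at $x$. Thus $0\geq\De_\Gamma u_x\geq c_0-\HHH/f$ at $x$. Since $f\geq c\,\ep$ on $\Gamma$, letting $\ep\to0$ in~\eqref{eq:Hs} gives $\lambda>0$.
\end{proof}

\section{Construction of substatic potentials}\label{sec:potentials}

Given a metric, we call a function $f$ \emph{admissible} if $Q(f)\geq0$ and $\De f\geq0$. We construct admissible functions in the interior, near the horizon and near infinity, and then glue them.

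\subsection{Potentials from mean-convex functions}

\begin{lemma}\label{lem:interior}
If $u$ is mean-convex on a compact set, then $e^{\Lambda u}$ is admissible there for all large $\Lambda$. If $u:N\to(-\infty,b]$ is proper and mean-convex, then $e^{\chi(u)}$ is admissible for some smooth $\chi$, and $\chi'$ can be taken larger than any given continuous function.
\end{lemma}

\begin{proof}
Let $\xi$ be a unit vector and $P=\xi^\perp$. Then $Q(f)(\xi,\xi)=f\Ric(\xi,\xi)+\tr_P\na^2f$. For $f=e^{\chi(u)}$ with $\chi'>0$ and $|\chi''|\leq\chi'^2/2$, we have
\[
f^{-1}\tr_P\na^2f\ \geq\ \chi'\Big(\tr_P\na^2u+\frac{\chi'}2|du|_P^2\Big).
\]
By~\eqref{eq:allplanes}, the right-hand side exceeds $|\Ric|$ as soon as $\chi'\geq Y$, for a suitable positive continuous function $Y$ of the level. Then $Q(f)>0$, and averaging over $P$ gives $\De f>0$. In the compact case we take $\chi'$ constant. In general we take $1/\chi'(v)=\int_{-\infty}^v\zeta$, with $0<\zeta\leq1/2$ smooth and so small that this integral is at most $1/Y(v)$.
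\end{proof}

\subsection{Potentials near the horizon}

\begin{lemma}\label{lem:horizon}
Let each component of $\pa M$ be totally geodesic and strictly stable. Set $j=2$ if $g$ has a smooth even extension across $\pa M$, and $j=1$ otherwise. Then there are $\Lambda,s_0>0$ such that
\[
f_0=\ell\,(1+\Lambda s^j)
\]
is admissible on $\{s\leq s_0\}$, and $s$ is mean-convex on $\{0<s\leq s_0\}$.
\end{lemma}

\begin{proof}
The second claim follows from~\eqref{eq:Hs}. For the first, we test $Q$ on the vectors $X=(\xi/\ell)\,\nu+e$, where $e\perp\nu$ and $\xi^2+|e|^2=1$. We have $A=O(\ell)$ and $\HHH=-\ell\,\Ric(\nu,\nu)+O(\ell^2)$, and the Codazzi equation gives $\Ric(\nu,e)=O(\ell)$.

By~\eqref{eq:Qfermi}, the normal and mixed components of $Q(\ell)$ are $O(\ell^2)$. Its tangential components are $O(\ell)$. In the even case the normal component is odd in $\ell$, hence $O(\ell^3)$. So $Q(\ell)(X,X)=O(\ell^{j-1})$ in both cases.

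Next, for a function $b$ on $\pa M$, the same formulas give
\[
\frac{Q(b\ell^{j+1})(X,X)}{\ell^{j-1}}=\big(\De_0b-j\,\Ric(\nu,\nu)\,b\big)\xi^2-2(j+1)\,\xi\,e(b)+j(j+1)\,b\,|e|^2+O(\ell).
\]
For $b=\varphi^{-j}$, the right-hand side becomes
\[
j\varphi^{-j}\Big(\lambda\,\xi^2+(j+1)\,\big|e+\xi\,\na\log\varphi\big|^2\Big)+O(\ell).
\]
Since $\lambda>0$, this is bounded below by a positive constant for small $\ell$. Hence $Q(f_0)\geq0$ near $\pa M$ for large $\Lambda$. In the same way, $\De\ell=O(\ell)$ and $\De(b\ell^{j+1})=\ell^{j-1}\big(j(j+1)b+O(\ell)\big)$ give $\De f_0\geq0$.
\end{proof}

\subsection{A model end}

We bend the Schwarzschild metric near its horizon, as Mantoulidis and Schoen do in~\cite{MS}, and we keep the potential unchanged. The potential then vanishes on a sphere of positive mean curvature.

\begin{lemma}\label{lem:end}
Let $0<r_*<r_0<r_1$. On $E=[0,\infty)\times\Sph^{n-1}$ there are a metric $d\tau^2+r(\tau)^2g_{\Sph^{n-1}}$ and an admissible function $f_E(\tau)$ such that:
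\begin{itemize}
\item $r(0)>r_*$, $0<r'<1$ and $\RRR\geq0$;
\item $f_E(0)=0$, and $f_E>0$ for $\tau>0$;
\item for some $\tau_1>0$ with $r(\tau_1)<r_1$, the triple coincides on $\{\tau\geq\tau_1\}$ with~\eqref{eq:schw}, where $2m=r_0^{n-2}$.
\end{itemize}
\end{lemma}

\begin{proof}
By scaling, assume $r_0=1$. Let $\bar r(\tau)$ be the Schwarzschild radius as a function of the distance from the horizon. Let $f_E=\bar r'$ be the Schwarzschild potential, so that $f_E'=\frac{n-2}2\bar r^{1-n}>0$. Fix $\tau_1\in(0,1)$ with $\bar r(\tau_1)<r_1$. Set $r=\bar r-\beta$, where
\[
\beta=\ep\exp\Big(-C\tau-\frac1{\tau_1-\tau}\Big)\ \text{ for }\tau<\tau_1,\qquad\beta=0\ \text{ for }\tau\geq\tau_1 .
\]
For $C\geq2$ we have $\beta\leq-\beta'$ and $\beta''\geq\frac C2|\beta'|$. The radial and tangential Ricci eigenvalues are
\[
\Ric_1=-(n-1)\frac{r''}r,\qquad \Ric_2=-\frac{r''}r+(n-2)\frac{1-r'^2}{r^2}.
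\]
As long as $|\beta'|\leq1/2$, each of them exceeds its Schwarzschild value by at least $\beta''/2-C_n|\beta'|$, where $C_n$ depends only on $n$. We choose $C$ large, so that this is nonnegative, and then $\ep$ small. This gives the first item.

The eigenvalues of $Q(f_E)$, and the Laplacian of $f_E$, are
\[
f_E\Ric_1+(n-1)\frac{r'}rf_E',\qquad f_E\Ric_2+f_E''+(n-2)\frac{r'}rf_E',\qquad f_E''+(n-1)\frac{r'}rf_E' .
\]
They vanish when $r=\bar r$. The Ricci eigenvalues and $r'/r$ have not decreased, so all three are nonnegative.
\end{proof}

\subsection{Gluing}

Let $\vartheta$ be a smooth even convex function with $\vartheta(y)=|y|$ for $|y|\geq1/3$. For $a+b>0$, set
\[
\mathfrak m(a,b)=\frac{a+b}2\Big(1+\vartheta\Big(\frac{a-b}{a+b}\Big)\Big).
\]
This function is smooth, positive, convex, homogeneous of degree one and nondecreasing in each variable. It equals $a$ if $a\geq2b$, and $b$ if $b\geq2a$. By Euler's identity,
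\[
Q\big(\mathfrak m(f_1,f_2)\big)=\mathfrak m_1\,Q(f_1)+\mathfrak m_2\,Q(f_2)+(\tr B)\,g-B,
\]
where $B=\sum\mathfrak m_{ik}\,df_i\otimes df_k\geq0$. Also $\De\,\mathfrak m(f_1,f_2)=\mathfrak m_1\De f_1+\mathfrak m_2\De f_2+\tr B$. So $\mathfrak m(f_1,f_2)$ is admissible whenever $f_1$ and $f_2$ are.

\begin{proposition}\label{pro:gluing}
Let $(M,g)$ be the union of a compact set and a model end $E$, with $\pa M$ as in Lemma~\ref{lem:horizon}. Let $0<\ep<s_0$. Suppose that there is a mean-convex function $u$ on
\[
W_\ep=M\setminus\big(\{s<\ep\}\cup\{\tau>\tau_1\}\big)
\]
that is a strictly increasing function of $s$ near $\{s=\ep\}$. Then there is an admissible $f$ on $M$, positive in the interior, which is a positive multiple of $f_0$ near $\pa M$ and equals $f_E$ on $\{\tau\geq\tau_1\}$.
\end{proposition}

\begin{proof}
Let $u$ be strictly increasing in $s$ on $\{\ep\leq s\leq\ep'\}$, with $\ep'<s_0$. For large $\Lambda$, the function $f_1=e^{\Lambda u}$ is admissible, and there is $a>0$ with
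\[
af_0>2f_1\ \text{ on }\{s=\ep\},\qquad f_1>2af_0\ \text{ on }\{s=\ep'\}.
\]
Define $f_2$ as $af_0$ on $\{s\leq\ep\}$, as $\mathfrak m(af_0,f_1)$ on $\{\ep\leq s\leq\ep'\}$, and as $f_1$ on the rest of $W_\ep$. If $\pa M=\emptyset$, take $f_2=f_1$. Next, choose $b>0$ with $f_E>2bf_2$ on $\{\tau=\tau_1\}$. Define $f$ as $bf_2$ outside $E$, as $\mathfrak m(bf_2,f_E)$ on $\{0\leq\tau\leq\tau_1\}$, and as $f_E$ beyond. Since $f_E(0)=0$, we have $f=bf_2$ near $\{\tau=0\}$, so $f$ is smooth.
\end{proof}

\section{Classification of asymptotically flat substatic manifolds}\label{sec:A}

\subsection{Metrics adapted to a Morse function}

\begin{lemma}\label{lem:metric}
Let $u:N^n\to(-\infty,1]$ be a proper Morse function whose critical points are interior and have index at most $n-2$. Then $u$ is mean-convex for some metric.
\end{lemma}

\begin{proof}
Near a critical point, write $u=c-|x|^2+|y|^2$, where $y$ has at least two components. Let $g_0$ be a metric equal to $n|dx|^2+|dy|^2$ in these charts. There $\tr_P\na_0^2u\geq2-2(n-2)/n>0$ for all $P$. For $g=e^{2\omega(u)}g_0$ and $P\subset\ker du$, we have
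\[
\tr_P\na^2u=e^{-2\omega}\big(\tr^{g_0}_P\na_0^2u+(n-1)\,\omega'(u)\,|du|_{g_0}^2\big).
\]
As $u$ is proper, this is positive everywhere if $\omega'$ is a sufficiently large positive function.
\end{proof}

For a metric $\phi^2du^2+\gamma_u$ on a product, the function $u$ is mean-convex exactly when the area element of $\gamma_u$ has positive $u$-derivative. The lapse $\phi$ and the conformal class of $\gamma_u$ play no role. The following use of Moser's theorem is modelled on~\cite{MS}.

\begin{lemma}\label{lem:collar}
Let $\Sigma$ be closed and connected. Suppose that metrics $\phi^2du^2+\gamma_u$ with $u$ mean-convex are given near the two ends of $[0,1]\times\Sigma$, and that $|\Sigma|_{\gamma_0}<|\Sigma|_{\gamma_1}$. After pulling back the second one by a diffeomorphism of $\Sigma$ isotopic to the identity, they extend to a metric on $[0,1]\times\Sigma$ for which $u$ is mean-convex.
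\end{lemma}

\begin{proof}
By Moser's theorem~\cite{Mos}, we may assume that the area element of $\gamma_1$ is a constant multiple, larger than $1$, of that of $\gamma_0$. Interpolate the area elements with positive derivative. Interpolate the lapses and the conformal classes arbitrarily.
\end{proof}

\subsection{Proof of the classification}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Large coordinate spheres have positive mean curvature, so necessity follows from Proposition~\ref{pro:necessity}-$(a)$.

Conversely, suppose that $M$ has no $1$-handles. Then there is a Morse function $u:W\to[0,1]$ with regular levels $u^{-1}(0)=\pa M$ and $u^{-1}(1)=S$, and with indices at most $n-2$. Let $\Sigma_i$ be the components of $\pa M$. By~\eqref{eq:penrose}, we can take a model end $E$ with $|\pa E|>|\pa M|_\gamma$. We prepare two more pieces, depending on a small $\ep>0$.

The first is $[0,2\ep]\times\pa M$ with the metric $d\ell^2+\cosh^2(\ell)\,\gamma$. This metric is even, and the Jacobi operator of $\{\ell=0\}$ is $-\De_0+n-1$. So Lemma~\ref{lem:horizon} applies with $j=2$ and $s=\ell$, and we take $2\ep<s_0$. Let $a_i$ be the area of $\{2\ep\}\times\Sigma_i$.

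The second is $W$ with a metric given by Lemma~\ref{lem:metric}, scaled so that $|S|<\ep$. The ascending gradient lines that converge to critical points form a set of dimension at most $n-2$. Hence from each $\Sigma_i$ some gradient line reaches $S$. The flow of $\na u/|\na u|^2$ near these lines gives disjoint tubes $[0,1]\times B_i$, in which the metric is $\phi^2du^2+\gamma_u$. Choose a smooth density $\psi_i\geq0$ with compact support in $B_i$ and total mass $a_i$. In the tube, rescale $\gamma_u$ conformally so as to add $e^{\ep u}\psi_i$ to its area element. The function $u$ remains mean-convex, and for small $\ep$ we now have
\[
|\Sigma_i|>a_i,\qquad |S|<\ep+e^\ep\sum_ia_i<|\pa E| .
\]

By Lemma~\ref{lem:collar}, we can join the first piece to $W$, and $W$ to $E$. The gluing maps are isotopic to the identity, so the result is $M$ with its given boundary and end. Up to additive constants, the functions $\ell$, $u$, $\tau$ and the collar coordinates fit together into a function that is mean-convex away from $\pa M$. Proposition~\ref{pro:gluing} provides the potential. Near $\pa M$ it is a multiple of $\ell+\Lambda\ell^3$, so the horizon is regular.

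Finally, a manifold without $1$-handles is simply connected. The converse holds for $n\geq5$ by handle trading~\cite[Theorem~8.1]{Mil}. For $n=3$, a simply connected $W$ is a sphere with balls removed, by the Poincar\'e conjecture, and it needs only handles of index $2$ and $3$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:horizons}]
If $\Sigma=\pa M$ is a horizon, then filling $S$ with a ball turns $W$ into a simply connected, hence orientable, manifold bounded by $\Sigma$.

Conversely, let $\Sigma$ bound a compact orientable manifold. If $n\geq5$, connected sums and surgeries along interior circles make it simply connected, and we remove an interior point. If $n=4$, first attach $3$-handles to split $\Sph^3$ into as many spheres as $\Sigma$ has components. Each sphere is then turned into the corresponding component by $2$-handles, by the Lickorish--Wallace theorem~\cite{Lic}. In both cases Theorem~\ref{thm:A} applies.
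\end{proof}

\begin{remark}[Sharpness of the mass range]\label{rem:penrose}
\upshape For $n\leq7$, the isoperimetric inequality of~\cite[Corollary~1.1]{BF} shows that~\eqref{eq:penrose} cannot be weakened beyond equality. Consider a triple as in the conclusion of Theorem~\ref{thm:A}. Set $\omega=|\Sph^{n-1}|$, write $|\pa M|=\omega r_h^{n-1}>0$, and define $R(y)$ for $0<y<1$ by $\omega R^n=\omega r_h^n+n\int_{\{f<y\}}f$. That inequality reads $|\{f=y\}|\geq\omega R^{n-1}$. Since $\De f\geq0$, we also have $\int_{\{f=y\}}|\na f|\leq(n-2)\,\omega m$. The coarea formula and Cauchy--Schwarz give $(n-2)R^{1-n}R'\geq y/m$ almost everywhere. Integrating yields $r_h^{n-2}\leq2m$.

In the same examples, the isoperimetric deficit of the spheres $\{r=\mathrm{const}>r_1\}$ is at most $\omega^{n/(n-1)}(r_1^n-r_h^n)$, which can be made arbitrarily small. So near-equality in~\cite[Corollary~1.1]{BF} puts no further restriction on the topology.
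\end{remark}

\section{Outermost horizons and substatic metrics}\label{sec:B}

Following White~\cite{Whi16}, we say that a closed set $Z$ \emph{satisfies the maximum principle} at $x\in Z$ if the following holds: whenever $\psi$ is smooth and $\psi|_Z$ has a local maximum at $x$, there is $P$ with $\tr_P\na^2\psi\leq0$ at $x$. This property passes to local Hausdorff limits, because one can make the maximum strict by subtracting $\dist(x,\cdot)^4$.

We use two facts about the level set flow $F_t(D)$ of a compact set $D$ in a closed $n$-manifold. First, it is the largest closed family of sets starting from $D$ that avoids every smooth compact mean curvature flow from which it is initially disjoint~\cite{Ilm}. Second, let $n\leq7$ and let $D$ be a smooth domain whose boundary has positive mean curvature. Then the boundary of $\bigcap_tF_t(D)$ is a smooth closed embedded minimal hypersurface, possibly empty~\cite[Theorem~11.1]{Whi00}.

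\begin{lemma}\label{lem:avoid}
If a compact set $Z\subset D$ satisfies the maximum principle at all its points, then $Z\subset F_t(D)$ for all $t\geq0$.
\end{lemma}

\begin{proof}
It suffices to show that a smooth compact flow $\Gamma_t$, $t\in[0,T]$, that is initially disjoint from $Z$ stays disjoint from it. Let $d=\dist(\cdot,\Gamma_t)$. Where $d>0$ is small, we have $|\pa_td-\De d|\leq Cd$, $|\na^2d|\leq C$ and $\na^2d(\na d,\cdot)=0$. Hence, for every $P$,
\[
\tr_P\na^2(-\log d)\ \geq\ -\frac{\De d}d+\Big(\frac1{d^2}-\frac Cd\Big)|\na d|_P^2\ \geq\ -\frac{\De d}d .
\]
At a minimum of $d$ on $Z$ with small positive value, the maximum principle gives $\De d\geq0$, and so $\pa_td\geq-Cd$. Therefore $e^{(C+1)t}\min_Zd$ cannot decrease to a sufficiently small positive value for a first time.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
The implication $(ii)\Rightarrow(i)$ follows from Proposition~\ref{pro:necessity}, applied to $\hat g$ with $K$ large. Assume now $(i)$.

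\smallskip
\emph{Step 1: attaching a model end.} Let $w=w(|x|)$ equal $1$ for $|x|\leq1$, with $w'=-c\,|x|^{1-n}e^{-1/(|x|-1)}$ for $|x|>1$. Here $c>0$ is small and fixed. On $\{1<|x|\leq4\}$, the Euclidean Laplacian satisfies
\[
\De_\delta w=\frac{w'}{(|x|-1)^2}<0,\qquad |w'|+|w''|\leq C\,|\De_\delta w| .
\]
Rescale $g$ and the chart so that $K$ lies in the region bounded by $\{|x|=1\}$, and so that $g$ is very close to $\delta$ in $C^2$ on $\{1\leq|x|\leq4\}$. Use a fixed cutoff to define a metric $g'$ equal to $g$ for $|x|\leq2$ and to $\delta$ for $|x|\geq3$. Then $\De_{g'}w\leq\frac12\De_\delta w$. Set $\hat g=w^{4/(n-2)}g'$. Its coordinate spheres have positive mean curvature, and
\[
w^{\frac{n+2}{n-2}}\,\RRR_{\hat g}=\RRR_{g'}\,w-\tfrac{4(n-1)}{n-2}\,\De_{g'}w .
\]
This is positive on $\{2\leq|x|\leq4\}$, and nonnegative on $\{1\leq|x|\leq2\}$ if $\RRR_g\geq0$.

Near $|x|=4$ the metric $\hat g$ has the form
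\begin{equation}\label{eq:mu}
\frac{dr^2}{1-\mu(r)\,r^{2-n}}+r^2g_{\Sph^{n-1}},\qquad \RRR=(n-1)\,r^{1-n}\mu' .
\end{equation}
A model end has the same form, with $0<\mu<r^{n-2}$ and $\mu'\geq0$. Scale it up until the values of $r$ and $\mu$ on $\pa E$ exceed those at $|x|=4$. Then join the two metrics by a nondecreasing function $\mu<r^{n-2}$. In the resulting metric, still called $\hat g$, the region outside $\{|x|=1\}$ is foliated by spheres with $\HHH>0$. No closed minimal hypersurface can meet this region, so $\hat g$ satisfies $(i)$.

\smallskip
\emph{Step 2: duality.} It remains to find $\ep$ and $u$ as in Proposition~\ref{pro:gluing}. Suppose that they do not exist. We use a Hahn--Banach argument in the spirit of~\cite{HL}. Given $\ep$, use~\eqref{eq:allplanes} to fix $\Lambda$ with $\tr_P\na^2e^{\Lambda s}>0$ for all $P$ on $\{\ep\leq s\leq s_0\}$. Let $v$ be a smooth function on $W_\ep$ equal to $e^{\Lambda s}$ near $\{s=\ep\}$. Consider the convex cone of functions $u=av+\zeta$, where $a>0$ and $\zeta$ is smooth and vanishes near $\{s=\ep\}$.

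For no such $u$ is $P\mapsto\tr_P\na^2u$ positive on the whole Grassmann bundle of $W_\ep$. By Hahn--Banach, there is a probability measure $\eta$ on this bundle with
\begin{equation}\label{eq:dual}
\int\tr_P\na^2\zeta\,d\eta=0\ \text{ for all such }\zeta,\qquad\int\tr_P\na^2v\,d\eta\leq0 .
\end{equation}
If $\pa M=\emptyset$, we omit $v$ and all conditions involving $s$. Let $Z_\ep\subset W_\ep$ be the projection of the support of $\eta$.

We claim that $Z_\ep$ satisfies the maximum principle away from $\{s=\ep\}$. If it failed at $x$, we could find $\psi$, a small ball $B$ centred at $x$ and $\delta>0$ with $\psi(x)=0$, with $\tr_P\na^2\psi>0$ on $B$ for all $P$, and with $\psi<-\delta$ on $Z_\ep\cap(B\setminus\frac12B)$. Let $\zeta$ be $\theta(\psi/\delta)$, with $\theta$ as in~\eqref{eq:theta}, times a cutoff supported in $B$ and equal to $1$ on $\frac12B$. Then $\tr_P\na^2\zeta$ is nonnegative over $Z_\ep$ and positive near $x$. This contradicts~\eqref{eq:dual}.

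Moreover, $Z_\ep$ is not contained in $\{s<s_0\}$. If it were, the maximum principle for $e^{\Lambda s}$ would give $Z_\ep\subset\{s=\ep\}$, contradicting the second part of~\eqref{eq:dual}.

\smallskip
\emph{Step 3: a minimal hypersurface.} Let $Z$ be a Hausdorff limit of $Z_\ep\cup\pa M$ along a sequence $\ep\to0$. It contains an interior point of $M$, and it satisfies the maximum principle at all its interior points. It also does so on $\pa M$, because $\pa M\subset Z$ is minimal.

Extend $\hat g$ smoothly across $\pa M$, and let $s$ take negative values. For small $s_1>0$, let $D$ be the compact region bounded by $\{s=-s_1\}$ and $\{\tau=2\tau_1\}$, viewed as a domain in a closed manifold. By~\eqref{eq:Hs}, its boundary has positive outward mean curvature. Lemma~\ref{lem:avoid} gives $Z\subset\bigcap_tF_t(D)$. Since $M\setminus\pa M$ is connected and is not contained in $D$, some component $\Gamma$ of the boundary of $\bigcap_tF_t(D)$ meets $M\setminus\pa M$. It is a smooth closed minimal hypersurface.

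By~\eqref{eq:Hs}, the function $s$ has no negative minimum on $\Gamma$. By the strong maximum principle, $\Gamma$ does not touch $\pa M$ either. Thus $\Gamma\subset M\setminus\pa M$, which contradicts $(i)$.
\end{proof}

\section{Smooth Topological Censorship}\label{sec:C}

Let $(L,L_0)$ be a domain of outer communications satisfying the NEC. The optical distance is now replaced by the advanced and retarded times
\[
V(x)=\sup\{c:x\in I^+(S_c)\},\qquad U(x)=\inf\{c:x\in I^-(S_c)\}.
\]
In the static case these are $t-\rho$ and $t+\rho$. We use standard causality theory, for which see~\cite[Chapters~10 and~14]{ON}.

\subsection{Advanced and retarded time}

Both functions are finite, and $V\leq t\leq U$. For $c<c'$ we have $S_{c'}\subset I^+(S_c)$. The sets $I^+(S_c)$ are open, the causal relation is closed, and $t|_\TT$ is proper. Therefore
\[
I^+(S_c)=\{V>c\},\qquad J^+(S_c)=\{V\geq c\},
\]
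and similarly for $U$. So $U$ and $V$ are continuous and nondecreasing towards the future. They equal $t$ on $\TT$, and $V<t<U$ elsewhere.

An inextendible causal half-curve cannot stay in a compact set $J^+(x)\cap J^-(S_c)$. Hence $U\to+\infty$ towards the future, and likewise $V\to-\infty$ towards the past. So $U+V$ takes all real values along every inextendible causal curve. Set
\[
\Omega=\{x\in L_0:|U+V|\leq1\}.
\]
The set $\Omega\cap\{V\geq-c\}$ lies in the compact set $J^+(S_{-c})\cap J^-(S_{c+1})$. Thus $V$, and in the same way $U$, is proper on $\Omega$.

Each $x\in L_0\setminus\TT$ is joined to a point $z\in S_{V(x)}$ by a null geodesic $\sigma$, orthogonal to $S_{V(x)}$ and without focal points before $x$. If $\sigma$ met $\TT$ at a second point $y$, we would have $V(x)\geq t(y)>t(z)$. So $\sigma$ enters $L_0$ at $z$, and its initial expansion is negative.

If $x$ is close to the compact set $\TT\cap\Omega$, then $t(x)-V(x)$ is small and $\sigma$ is short. Hence, in a collar $\mathcal C$ of $\TT\cap\Omega$ in $\Omega$, the function $V$ is the smooth solution of the eikonal equation given by the method of characteristics. The same holds for $U$. On $\TT$ their gradients are the two distinct null normals of $S_c$. Shrinking $\mathcal C$, we may thus assume that $dU$ and $dV$ are independent and that $\na(U+V)$ is timelike on $\overline{\mathcal C}$.

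\subsection{Mean-convex approximation}

The level sets of $V$ are null, so we tilt them before smoothing.

\begin{lemma}\label{lem:tilt}
There is a smooth function $k>0$ on $\R$ with the following property. If $a>0$ is smooth and small enough in the strong $C^2$-topology, then $V+a(V)\,e^{k(V)t}$ has mean-convex supports in the interior of $\Omega$.
\end{lemma}

\begin{proof}
Let $x$, $z$ and $\sigma$ be as above. Near $z$, replace $t|_\TT$ by $t_z=t-b\,\dist(z,\cdot)^2$, with $b>0$ small. The level set of $t_z$ through $z$ is tangent to $S_{V(x)}$. Its null second fundamental form along $\sigma$ exceeds that of $S_{V(x)}$ by a small positive definite form. So its expansion at $z$ is still negative, and the index form argument in the proof of Proposition~\ref{pro:necessity} shows that it has no focal point up to and including $x$.

Transport the values of $t_z$ along the null normal geodesics of its level sets near $\sigma$. This defines a smooth function $v$ near $x$, with null gradient and with $v(x)=V(x)$. Since $t_z\leq t$, we have $v\leq V$. Set $X=-\na v$ and $B=\na^2v$, so that $B(X,\cdot)=0$. At $x$, let $e_1,\dots,e_{n-1}$ be an orthonormal basis of $\ker dv\cap\ker dt$. By the Raychaudhuri equation and the NEC, the expansion of $X$ is negative at $x$, that is,
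\begin{equation}\label{eq:screen}
\sum_iB(e_i,e_i)\geq c>0 .
\end{equation}
For $x$ in a compact subset of $\Omega$, the geodesics $\sigma$ form a compact family, if we include the constant ones on $\TT$. So $b$, $c$ and the bounds on $v$ can be taken uniform there.

Let $\Theta(v,t)=v+a(v)e^{k(v)t}$. For small $a$ we have $\Theta_v>0$, so $\hat v=\Theta(v,t)$ supports $\Theta(V,t)$ from below at $x$. Its differential is $\Theta_v(dv+\ep\,dt)$, with $\ep=\Theta_t/\Theta_v>0$, so its gradient is past-directed timelike. On $\ker d\hat v$ we have $dv=-\ep\,dt$, and therefore
\[
\hat B:=\frac{\na^2\hat v}{\Theta_v}=B+\ep\,\na^2t+\ep\,\big(k+o(1)\big)\,dt^2\qquad\text{as }a\to0\text{ in }C^2 .
\]
Let $X'$ be the null vector orthogonal to the $e_i$ with $\gr(X,X')=-1$, and let $\alpha=dt(X)>0$. An orthonormal basis of $\ker d\hat v$ consists of the $e_i$ and
\[
e_0=\frac{X-yX'}{\sqrt{2y}},\qquad y=\frac{\ep\alpha}{1+\ep\,dt(X')} .
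\]
Using $B(X,\cdot)=0$, as $a\to0$ we find
\[
\hat B(e_i,e_j)\to B(e_i,e_j),\qquad\hat B(e_0,e_i)\to0,\qquad\hat B(e_0,e_0)\to\frac{\na^2t(X,X)+k\alpha^2}{2\alpha}.
\]
Choose $k$ so large that the last limit exceeds every eigenvalue of the matrix $B(e_i,e_j)$. The smallest trace of the limit form over a hyperplane is then the sum in~\eqref{eq:screen}. So $\hat v$ is mean-convex at $x$ for small $a$, uniformly on compact subsets of $\Omega$. Since $V$ is proper on $\Omega$, both requirements can be met by functions $k$ and $a$ of the level.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Apply Lemmas~\ref{lem:tilt} and~\ref{lem:smoothing} to $V$ and, with time reversed, to $-U$. In $\mathcal C$, where $U$ and $V$ are smooth, the approximations are $C^1$-close to them. Using a cutoff in $\mathcal C$, we obtain smooth functions $\widetilde U,\widetilde V$ on $L_0\cap\{|U+V|<1\}$ such that:
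\begin{itemize}
\item they differ from $U$ and $V$ by at most $\frac14\min\{1,U-V\}$, and equal them near $\TT$;
\item in $\mathcal C$ their differentials are independent, and $\na(\widetilde U+\widetilde V)$ is past-directed timelike;
\item outside $\mathcal C$ both gradients are past-directed timelike, and $\widetilde V$ and $-\widetilde U$ are mean-convex.
\end{itemize}
Then $N'=\{\widetilde U+\widetilde V=0\}$ is a spacelike hypersurface with boundary $S_0$, and it is closed in $L_0$. Choose a timelike vector field on $L$ that is tangent to $\TT$. Each of its maximal integral curves in $L_0$ meets $\{|U+V|<1\}$ in an interval, on which $\widetilde U+\widetilde V$ is strictly monotone and changes sign. So it meets $N'$ exactly once. It also meets $N$ exactly once, and both intersections are transverse. Hence $N$ and $N'$ are diffeomorphic.

The function $u=\widetilde V|_{N'}$ is proper, zero on $\pa N'$ and negative elsewhere. It has no critical points in $\mathcal C$. At a critical point we have $d\widetilde V=c\,d\widetilde U$ with $c>0$, and the tangent space of $N'$ is the common kernel of these differentials. The Hessian of $u$ there is the restriction of
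\[
\na^2\Big(\widetilde V-\frac c{1+c}\big(\widetilde U+\widetilde V\big)\Big)=\frac{\na^2\widetilde V+c\,\na^2(-\widetilde U)}{1+c}.
\]
This form has positive trace on every hyperplane of $TN'$, so it has at least two positive eigenvalues. A small perturbation in the strong $C^2$-topology makes $-u$ a proper Morse function with all indices at least $2$. This proves the first part.

For the converse, the handle decomposition gives a function $u$ on $N$ as in Lemma~\ref{lem:metric}, with $\pa N=u^{-1}(1)$. Choose a metric for which $u$ is mean-convex, and attach a large model end by Lemma~\ref{lem:collar}. Extend $u$ by the collar coordinate and by $\tau$. Lemma~\ref{lem:interior} gives an admissible function $e^{\chi(u)}$ on the complement of $\{\tau>\tau_1\}$, and we can arrange $e^{\chi(u)}|\na u|\leq1$ there. We glue a small multiple of it to $f_E$, as in Proposition~\ref{pro:gluing}.

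The bound on $|\na u|$ makes the optical metric $g/f^2$ complete. So the static spacetime is globally hyperbolic, and the level sets of $t$ are Cauchy surfaces. The region $L_0$ bounded by $\TT=\{\tau=\tau_1\}$ has all the required properties.
\end{proof}

\appendix

\section{Comments on the energy conditions}

\subsection{Physical interpretation}

For $\gr=-f^2dt^2+g$, the warped product formulas give
\[
\Ric_\gr=\frac{Q(f)}f-\frac{\De f}f\,\gr ,
\]
where $Q(f)$ is extended by zero on $\pa_t$. Thus an admissible potential makes $\Ric_\gr$ nonnegative on all causal vectors, which is the Strong Energy Condition.

With cosmological constant $\Lambda$, the stress-energy tensor has energy density $\varrho=\RRR/2-\Lambda$, no momentum, and stress $Q(f)/f-\varrho\,g$; see~\cite[Appendix~A.1]{BF}. So the Weak Energy Condition amounts to~\eqref{eq:substatic} together with $\varrho\geq0$. The Dominant Energy Condition amounts to
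\begin{equation}\label{eq:dec}
0\leq Q(f)/f\leq2\varrho\,g .
\end{equation}

\subsection{Negative cosmological constant}

\begin{corollary}\label{cor:ads}
Let $\Lambda<0$, and let $M$ have a Euclidean end. Then $M$ has no $1$-handles if and only if it carries a triple with regular horizon that satisfies~\eqref{eq:dec} and is Reissner--Nordstr\"om--Anti de Sitter, with round cross sections, outside a compact set.
\end{corollary}

\begin{proof}
If such a triple exists, Proposition~\ref{pro:necessity} applies. For the other direction, by scaling it is enough to treat one value of $\Lambda$. Take a triple given by Theorem~\ref{thm:A}. Its horizon is regular, so $Q(f)/f$ and $\RRR$ are bounded, and~\eqref{eq:dec} holds if $|\Lambda|$ is large.

We now modify the region $\{r\geq r_1\}$, keeping the form~\eqref{eq:mu} with $f^2=1-\mu r^{2-n}$. For such triples, $Q(f)/f$ has radial eigenvalue $0$ and tangential eigenvalue $-r\RRR'/(2n-2)$. Choose a smooth function $h>0$ that equals $1$ near $r_1$, equals a multiple of $r^{2-2n}$ for large $r$, and satisfies $0\leq-rh'\leq(2n-2)h$. Define $\mu$ by $\mu(r_1)=2m$ and $\RRR=2\Lambda(1-h)$. Then $\mu$ is nonincreasing, so $f>0$. We have $\varrho=|\Lambda|h$, and the tangential eigenvalue is $-|\Lambda|rh'/(n-1)$. Hence~\eqref{eq:dec} holds. For large $r$, integrating gives
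\[
f^2=1-\frac{2\Lambda}{n(n-1)}r^2-\frac{2m'}{r^{n-2}}+\frac{q^2}{r^{2n-4}}
\]
for suitable real constants $m'$ and $q$.
\end{proof}

\end{document}
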